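\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf Tachyon Effective Actions and the Geometry of Marginal Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First derivative actions for the tachyon on a non-BPS D-brane which admit the marginal profiles as solutions contain one free function, the potential. The existing choices agree with conformal field theory only in part; in particular the Born-Infeld action deforms the moduli space of kinks on the critical circle. In this paper we show that exactly one potential gives the round $S^3/\mathbb Z_2$ of string theory. It obeys a non-linear Abel equation, whose solution we prove to exist over the whole range of the marginal parameter. The resulting action has the exact periodic dependence on this parameter. It also reproduces the $2n$-tachyon amplitudes, for every $n$, to quadratic order in the momenta transverse to the marginal direction, which the Born-Infeld action does not. With an explicit curvature coupling it yields the exact stress tensor of both static and rolling marginal profiles.
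\end{abstract}

{Keywords: String Theory, D-branes, Tachyons}

\section{Introduction}

The condensation of the open string tachyon is one of the few non-linear processes in string theory for which exact answers are available. The static and rolling profiles generated by marginal boundary operators have known boundary states \cite{SU2,Sen}, and these provide a sharp test of any effective action.

Lambert and Sachs \cite{LS1,LS} showed that a first derivative Lagrangian which has these profiles as solutions is determined by its potential. They chose the Gaussian potential of boundary string field theory. They also argued that the periodicity of the stress tensor in the marginal parameter $\chi$ lies outside the reach of such Lagrangians, which they therefore expected to be reliable only at small $\chi$. Kutasov and Niarchos \cite{KN} fixed the potential instead by equating the on-shell Lagrangian with the unintegrated disk partition function \cite{LNT}. This leads to the Born-Infeld (BI) action \cite{BI} with a $1/\cosh$ potential, which gives the exact stress tensor of the exponential profile \cite{LLM}.

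The BI action is the most successful proposal to date, but it leaves three problems. First, Sen \cite{SenMod} compared its moduli space on the critical circle with that of the conformal field theory and found a deformed three-sphere in place of the round one. Second, it was argued in \cite{KN} to reproduce all tachyon amplitudes at quadratic order in the transverse momenta. However, the coefficients needed to test this were evaluated only at four points \cite{Niarchos}, and the relation between the amplitudes and the partition function argument was questioned in \cite{FT}. Third, like every minimally coupled first derivative action, it gives the wrong pressure for a profile with a turning point \cite{SenTime}.

In this paper we construct an action which solves all three problems. We compute the moduli space metric for an arbitrary potential and prove that exactly one potential makes it round. With this potential the distance in moduli space is $\pi\chi$, the conserved component of the stress tensor is proportional to $\cos^2\pi\chi$, and the amplitudes are correct at quadratic order for every multiplicity. The potential is not the BI one: its quartic coupling is half as large, as we confirm directly from the Veneziano amplitude, and the disagreement at six points cannot be removed by any change of normalisation. Finally we give a curvature coupling which supplies the rest of the stress tensor.

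\section{Marginal Tachyons and their Moduli Space}

We first collect the string theory results to be reproduced. We work at tree level, set $2\alpha'=1$ and write $\tau$ for the tension of the non-BPS D$p$-brane. The signature is $(-,+,\dots,+)$, $T_{00}$ is the energy density and $x=x^p$.

The profiles $\chi\cos x$, $\chi\cosh x^0$, $\chi\sinh x^0$ and $e^{x^0}$ are exactly marginal. Each varies along a single direction, and we let $P_{\mu\nu}$ be the projector onto it. Their stress tensors \cite{Sen,LS,LNT} can be written together as
\begin{equation}\label{stress}
T_{\mu\nu}=-\tau\left[(1-\sigma)P_{\mu\nu}+f\,(\eta_{\mu\nu}-P_{\mu\nu})\right],
\qquad f=\frac{1-\sigma^2}{(1-\sigma)^2+4v}\ ,
\end{equation}
where
\begin{equation}\label{table}
\begin{array}{c|cccc}
 &\chi\cos x&\chi\cosh x^0&\chi\sinh x^0&e^{x^0}\\ \hline
\sigma&\sin^2\pi\chi&\sin^2\pi\chi&-\sinh^2\pi\chi&0\\
v&\sigma\cos^2x&\sigma\cosh^2x^0&-\sigma\sinh^2x^0&{\rm const}\cdot e^{2x^0}
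\end{array}
\end{equation}

Now compactify on the critical circle $x\sim x+2\pi$. The kink has three moduli: its strength $\theta=\pi\chi$, its position $\phi$ and the Wilson line $w$. Their low energy dynamics is a sigma model with kinetic term $-\pi\tau g_{IJ}\partial Y^I\cdot\partial Y^J$, where $Y^I=(\theta,\phi,w)$. As shown in \cite{SenMod}, the $SU(2)$ current algebra fixes the metric to be
\begin{equation}\label{round}
ds^2=d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,dw^2\ ,
\end{equation}
with $0\le\theta\le\pi/2$, $\phi\sim\phi+2\pi$ and $w\sim w+\pi$. This is the round $S^3/\mathbb Z_2$. The fixed circle $\theta=\pi/2$ describes a D$(p-1)$-brane and an antibrane at opposite points. A second branch, on which these two move independently, is attached there; we will not discuss it.

The metric gives $\chi$ a meaning which does not depend on the choice of field variable, since $\pi\chi$ is the distance from the undeformed brane. An effective action therefore makes a definite prediction for the dependence of $\sigma$ on $\chi$.

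\section{First Derivative Effective Actions}

We consider Lagrangians which are even in $T$ and of the form
\begin{equation}\label{action}
{\cal L}=-\tau\sqrt{-\det(\eta+{\cal F})}\;L(T,X)\ ,\qquad
X=\left[(\eta+{\cal F})^{-1}\right]^{\mu\nu}\partial_\mu T\partial_\nu T\ ,
\end{equation}
where ${\cal F}=2\pi\alpha'F$. This coupling to the gauge field is the one suggested by T-duality \cite{LS}, and it includes the BI action.

Let us recall, at ${\cal F}=0$, the condition that the marginal profiles be solutions \cite{LS1,LS,KN}. If $T$ depends on one coordinate then $L-2XL_X$ is conserved, where $L_X=\partial L/\partial X$. The marginal profiles obey $\Box T=-T$, so they are the curves on which
\begin{equation}
a=T^2+X
\end{equation}
is constant. Hence $L-2XL_X=V(a)$ for some function $V$. The homogeneous solution $\sqrt{|X|}$ of this equation is not differentiable at $X=0$, and so
\begin{equation}\label{LV}
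L=V(T^2+X)+2XL_X\ ,\qquad L_X=\int_0^1 d\lambda\;\nu(T^2+\lambda^2X)\ ,\qquad \nu\equiv-V'\ .
\end{equation}
Conversely, the field equation of (\ref{LV}) for such profiles is $\nu(a)(\Box T+T)=0$. The tachyon potential is $\tau V(T^2)$. We take $V$ to be twice continuously differentiable with $V(0)=1$, and scale $T$ so that $\nu(0)=1$. The action of \cite{LS1,LS} has $V=e^{-a}$. The BI action has $V=(1+2a)^{-1/2}$, and takes its usual form in terms of $\tilde T$ with $\sinh\tilde T=\sqrt2\,T$.

Next we compute the moduli space metric for general $V$, extending the calculation made in \cite{SenMod} for the BI action. Put $T=A\cos(x+\phi)$ and ${\cal F}_{0x}=\dot w$, with $A$, $\phi$ and $w$ slowly varying, so that $a=A^2$. Large gauge transformations give $w\sim w+\pi$. To second order in the velocities
\begin{equation}
{\cal L}/\tau=-L+L_X\dot T^2+\tfrac12(L-2XL_X)\,\dot w^2\ ,
\end{equation}
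where $L$ and $L_X$ are evaluated on the static profile. The integral of the first term over the circle is constant, because the moduli label a connected family of solutions. For the same reason corrections to the profile do not contribute at this order. The coefficient of $\frac12\dot w^2$ is $V(a)$, which is independent of $x$ as Gauss' law requires.

For the middle term write $y=\sqrt{A^2-T^2}$. By (\ref{LV}), the average over the circle of $2L_X$ times any function $h(T^2)$ is an integral over a quarter disk,
\begin{equation}
\langle 2L_Xh\rangle=\frac4\pi\int_0^A dT\int_0^y d\eta\;\nu(T^2+\eta^2)\,\frac{h}{y^2}\ .
\end{equation}
The components $g_{\phi\phi}$ and $g_{AA}$ correspond to $h=y^2$ and $h=T^2/A^2$, while $g_{A\phi}$ vanishes by parity. Using polar coordinates $(\rho,\psi)$ and
\[
\int_0^{\pi/2}\frac{\rho^2\cos^2\psi\;d\psi}{A^2-\rho^2\cos^2\psi}=\frac\pi2\left(\frac{A}{\sqrt{A^2-\rho^2}}-1\right),
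\]
we find
\begin{equation}\label{metric}
ds^2=N\,dA^2+(1-V)\,d\phi^2+V\,dw^2\ ,
\end{equation}
\begin{equation}\label{N}
N(a)=\int_0^1d\lambda\;\kappa(\lambda)\,\nu(\lambda a)\ ,\qquad \kappa(\lambda)=\frac1{\sqrt{1-\lambda}}-1\ .
\end{equation}
Note that $\kappa\ge\lambda/2$ and $\int_0^1\kappa\, d\lambda=1$.

For the BI action $N=2V^3/(1+V)$. If we set $V=\cos^2\theta$ then the first term of (\ref{metric}) becomes $4d\theta^2/(1+\cos^2\theta)^2$, and we recover a deformed sphere. Its boundary circle lies at a distance $\pi/\sqrt2$ from the undeformed brane, rather than $\pi/2$.

\section{The Tachyon Potential}

We now ask for which $V$ the metric (\ref{metric}) has constant curvature, on the branch which starts at $A=0$ and extends as long as the metric is non-degenerate. Let $\theta=\int_0^A\sqrt N\,dA$ be the distance. The sectional curvature of the $(\theta,w)$ plane is $-V^{-1/2}\,d^2V^{1/2}/d\theta^2$, and $V=1-\theta^2+o(\theta^2)$. Constant curvature therefore forces
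\begin{equation}\label{cos}
V=\cos^2\theta\ .
\end{equation}
Conversely (\ref{cos}) turns (\ref{metric}) into (\ref{round}). Thus roundness alone implies the boundary state value $T_{xx}=-\tau\cos^2\pi\chi$. Differentiating (\ref{cos}) we obtain
\begin{equation}\label{abel}
a\,V'(a)^2=-V(a)\,\big(1-V(a)\big)\int_0^1d\lambda\left(\frac1{\sqrt{1-\lambda}}-1\right)V'(\lambda a)\ .
\end{equation}

It is not obvious that this equation has a solution which reaches $V=0$. The solution might break down earlier, or approach a positive constant, and then part of the sphere would be missing. Our main result is that neither happens.

\medskip
{\it Equation (\ref{abel}), with $V(0)=1$ and $V'(0)=-1$, has a real analytic solution $V_*$ on an interval $(a_-,a_+]$ with $-\infty\le a_-<0<a_+<\infty$. It decreases strictly from $+\infty$ to $0$ and has a double zero at $a_+$. The kinks with $0\le a<a_+$ form a moduli space whose completion is the round $S^3/\mathbb Z_2$. Any other potential for which this branch has constant curvature coincides with $V_*$ on $[0,a_+]$.}
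\medskip

To prove this we use variables which are regular where $V$ vanishes. Let $V=c^2$ and $r=-2c'$, so that $\nu=cr$, and let $q=(1-V)/a$. Then (\ref{abel}) is the case $\epsilon=1$ of
\begin{equation}\label{fix}
r=\Phi_\epsilon[r]\equiv\sqrt{qN}\ ,\qquad c(a)=1-\frac\epsilon2\int_0^a r(b)\,db\ ,
\end{equation}
\[
q(a)=\int_0^1d\lambda\;(cr)(\lambda a)\ ,\qquad N(a)=\int_0^1d\lambda\;\kappa(\lambda)\,(cr)(\lambda a)\ .
\]
The parameter $\epsilon$ keeps track of rescalings: if $r(a)$ solves the equation with $\epsilon=1$ then $r(\epsilon a)$ solves (\ref{fix}), and conversely for $\epsilon\ne0$. Using such a parameter to prove analyticity is a known device \cite{Angenent}.

We begin with uniqueness and local existence. On a compact interval $J$ containing $0$, consider continuous functions with $|r(a)-1|\le{\rm const}\cdot|a|$. They form an affine Banach space, on which we can use any of the equivalent norms
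\[
\|\delta r\|=\sup_J\frac{|\delta r(a)|}{|a|\,e^{M|a|}}\ ,\qquad M\ge0\ .
\]
Since $q$ and $N$ are polynomial in $(r,\epsilon)$, the map $\Phi$ is analytic on the open set where both are positive on $J$. Its derivative with respect to $r$ is
\[
\delta\Phi(a)=\frac12\int_0^1d\lambda\left(\sqrt{\frac{N(a)}{q(a)}}+\sqrt{\frac{q(a)}{N(a)}}\;\kappa(\lambda)\right)(c\,\delta r+r\,\delta c)(\lambda a)\ ,
\]
and $|\delta c(a)|\le\frac12|\epsilon|a^2e^{M|a|}\|\delta r\|$. It follows that
\begin{equation}\label{est}
\frac{|\delta\Phi(a)|}{|a|\,e^{M|a|}}\le C(a)\,\|\delta r\|\int_0^1\frac{\lambda\,e^{-M|a|(1-\lambda)}}{\sqrt{1-\lambda}}\,d\lambda\ ,
\end{equation}
where $C(a)$ is bounded on $J$, is independent of $M$ and tends to $\frac12$ as $a\to0$. The integral is at most $\frac43$, and it tends to zero as $M|a|\to\infty$. Hence $\|\delta\Phi\|\le\frac34\|\delta r\|$ for large enough $M$.

The difference of two solutions is $r_1-r_2=(q_1N_1-q_2N_2)/(r_1+r_2)$. It obeys the same estimate and so must vanish, which proves uniqueness. The estimate also shows that $r\mapsto r-\Phi_\epsilon[r]$ has an invertible derivative, so the analytic implicit function theorem applies at any solution. We use it twice. First take $\epsilon=0$, $J=[-1,1]$ and $r\equiv1$. We get solutions $r_\epsilon$ which are analytic in $\epsilon$, and after rescaling a solution $r$ near $a=0$. By uniqueness $r(\epsilon)=r_\epsilon(1)$, so $r$ is analytic at $0$. Next take $\epsilon=1$ and suppose that $r$ exists on the closed interval between $0$ and $b$. Then $r(\epsilon b)=r_\epsilon(b)$ shows that $r$ is analytic at $b$ and extends beyond it.

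If instead $r$ is given on the half-open interval between $0$ and $b$, and is bounded there with $c>0$, then $q$ and $N$ have positive limits at $b$ by dominated convergence. So $r$ extends to $b$, and hence past it. The solution can therefore be continued for as long as $r$ is bounded and $c$ is positive.

Consider now $a>0$, where $c$ decreases from $1$. While $c>0$ we have $r\le1$. Indeed, if $r$ attained a maximum $m>1$ on $[0,b]$, then at that point $q<m$ and $N<m$, contradicting $r=\sqrt{qN}$. So either $c$ vanishes at some finite $a_+$, or the solution exists for all $a>0$ with $c=\cos\theta$ and $0<\theta<\pi/2$. We must exclude the second possibility.

Suppose that it holds. Then $d\theta/dA=\sqrt N$. Define $W>0$ by $W^2=\frac12\int_0^ab\,\nu(b)\,db$. The bound $\kappa\ge\lambda/2$ gives $N\ge W^2/a^2$, and differentiating $W^2$ gives $4W\,dW/dA=A^2\sin2\theta\;d\theta/dA$. Therefore
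\begin{equation}\label{ineq}
\frac{d\theta}{dA}\ge\frac W{A^2}\ ,\qquad \frac{dW}{dA}\ge\frac14\sin2\theta\ .
\end{equation}
If $\theta$ tended to a limit below $\pi/2$ then $W$ would grow at least linearly and $\theta$ at least logarithmically, which is impossible. Thus $\delta=\pi/2-\theta$ tends to zero, and eventually $\sin2\theta\ge\frac32\delta$. From then on (\ref{ineq}) implies that $Z=W/(A\delta)$ satisfies
\[
A\frac{dZ}{dA}\ge\frac38-Z+Z^2=\left(Z-\frac12\right)^2+\frac18\ .
\]
This forces $Z$ to diverge at finite $A$, a contradiction. Hence $c$ vanishes at a finite $a_+$. The solution is analytic there with $r(a_+)>0$, so $V=c^2$ has a double zero.

Lastly consider $a<0$, where $c>1$, and let $(a_-,0]$ be the maximal interval of existence. The argument above, applied to a minimum of $r$, shows that $r\ge1$. So $c\ge1+|a|/2$, and $c$ is unbounded if $a_-=-\infty$. Suppose that $a_-$ is finite and $c\le c_0$. Then
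\[
r(a)\le\frac{q+N}2\le\frac{c_0}2\int_0^1\frac{r(\lambda a)}{\sqrt{1-\lambda}}\,d\lambda\ .
\]
Split the integral at $\lambda=1-1/(4c_0^2)$. The lower part involves $r$ only on a compact subinterval of $(a_-,0]$, and is bounded uniformly in $a$. The upper part contributes at most $\frac12\max_{[a,0]}r$. So $r$ is bounded and the solution extends past $a_-$, again a contradiction. Thus $V\to\infty$ as $a\to a_-$, and the proof is complete.

The Taylor coefficients of $V_*$ are rational and follow from $\nu^2=VqN$. If $\nu=\sum\nu_na^n$, then $\nu_n$ first enters at order $a^n$, with the non-zero coefficient $2-2(2n)!!/(2n+1)!!$. The first three equations reduce to $\frac23\nu_1=-1$, $\frac{14}{15}\nu_2=\frac{23}{16}$ and $\frac{38}{35}\nu_3=-\frac{655}{448}$, so that
\begin{equation}\label{series}
V_*(a)=1-a+\frac34a^2-\frac{115}{224}a^3+\frac{3275}{9728}a^4-\dots\ .
\end{equation}

We can now return to the periodicity in $\chi$. Slow motions of the kink follow geodesics of (\ref{round}). Along any of them $T_{xx}=-\tau\cos^2\theta$ is periodic in the arc length, with period $\pi$. The deformation $\chi\cos x$ is the radial geodesic. It is reflected at the fixed circle, and so has the period $\Delta\chi=1$ found in string theory. This does not contradict the argument of \cite{LS}, in which the amplitude $A$ is identified with $\chi$. Here $A$ is determined by $V_*(A^2)=\cos^2\pi\chi$, and it is the metric which singles out $\chi$. A many-to-one relation between the modulus and the amplitude of the marginal field is also found in string field theory \cite{MS}.

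\section{Tachyon Amplitudes}

In \cite{KN,Niarchos} one considers the scattering of $n$ tachyons with momenta close to that of $e^{ix}$ and $n$ with momenta close to that of $e^{-ix}$. Let their momenta transverse to $x$ be $k_i$ and $l_j$. It is shown there that the amplitude begins at quadratic order, where it consists of exchange terms fixed by the lower amplitudes and a single contact term
\begin{equation}\label{contact}
C_{2n}\sum_{i,j}(k_i+l_j)^2\ .
\end{equation}
This holds both in string theory and for the Lagrangians (\ref{LV}). The problem posed in \cite{Niarchos} is to find the Lagrangian for which all the $C_{2n}$ agree.

To solve it, take the momenta along $x$ to be exactly $\pm1$ and the $k_i,l_j$ to be null, with $p$ large enough for generic kinematics. The contact term is then $-2C_{2n}K^2$, where $K=\sum k_i$, so it is still visible. The external states are now moduli of the theory on the critical circle, and at quadratic order their amplitudes are those of the sigma model. The Wilson line and the other massless fields cannot be produced singly, so only the surface $w=0$ matters. For $V=V_*$ the sigma model is the same as in string theory. By induction on $n$ all the $C_{2n}$ agree.

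Conversely, write the metric of this surface as $|d\zeta|^2+\sum_{n\ge2}h_n|\zeta|^{2n}d\phi^2$, with $\zeta=\theta e^{i\phi}$. The coefficient $h_n$ first enters the $2n$-point amplitude, through the vertex $|\zeta|^{2n-4}({\rm Im}\,\bar\zeta\partial\zeta)^2$. On shell this vertex is $\frac12[n!(n-2)!+((n-1)!)^2]K^2$, which is non-zero. Agreement up to $2n$ points thus fixes $h_2,\dots,h_n$, and hence fixes $V$ through order $a^n$. We conclude that {\it (\ref{LV}) reproduces all the amplitudes at quadratic order if and only if $V$ has the Taylor series of $V_*$.}

Since this differs from the conclusion of \cite{KN}, we check the first coefficient without using the moduli space. Here $s+t+u=-4$, and the ordered four-tachyon amplitude is
\[
M(s,t)=-2g^2\,\frac{\Gamma(-s/2)\,\Gamma(-t/2)}{\Gamma(-1-s/2-t/2)}\ ,\qquad g^2=\frac1{\pi^2\tau}\ .
\]
It is normalised by its pole $-g^2(t-u)/s$. This is the gauge boson exchange which follows from (\ref{action}) for several branes, with generators obeying ${\rm Tr}\,t^at^b=\delta^{ab}$. For a single brane we add the six orderings. The reflection formula for the gamma function gives
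\begin{equation}\label{ven}
{\cal M}=-\frac{16g^2}\pi\prod_{z=s,t,u}\Gamma\left(-\frac z2\right)\sin\left(-\frac{\pi z}2\cdot\frac12\right)\simeq\frac{s+t}\tau\ ,
\end{equation}
where we have expanded about the marginal point $s=t=0$.

In the field theory write $V=1-a+v_2a^2-v_3a^3+\dots$ and $\varphi=\sqrt{2\tau}\,T$. The quartic terms in (\ref{LV}) are
\[
{\cal L}_4=-\frac{v_2}{4\tau}\left[\varphi^4-2\varphi^2(\partial\varphi)^2-\frac13(\partial\varphi)^4\right],
\]
and they give
\begin{equation}
{\cal M}=\frac{v_2}{6\tau}\,(s^2+t^2+u^2-16)\simeq\frac{4v_2}{3}\,\frac{s+t}\tau\ .
\end{equation}
Comparison with (\ref{ven}) yields $v_2=\frac34$, in agreement with (\ref{series}).

The three potentials compare as follows:
\[
\begin{array}{l|ccc}
 &\ e^{-a}\ &\ (1+2a)^{-1/2}\ &\ V_*\ \\ \hline
v_2&1/2&3/2&3/4\\
v_3/v_2^2&2/3&10/9&115/126
\end{array}
\]
At the physical value of the tension the BI four-point amplitude is too large by a factor of two. This could be hidden by treating the overall normalisation of the action as adjustable. The ratio $v_3/v_2^2$, however, is unaffected by rescaling the action or the field, so the six-point amplitude would then be wrong. These statements concern the on-shell expansion about the marginal point. They have no bearing on the different expansion used to test the BI action in \cite{Garousi}.

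\section{Coupling to Gravity}

It remains to reproduce the function $f$ in (\ref{stress}). Minimal coupling cannot do so for any first derivative Lagrangian \cite{SenTime}. At a turning point it gives $T_{\mu\nu}\propto\eta_{\mu\nu}$, whereas (\ref{stress}) has $f=(1-\sigma)/(1+\sigma)$ there. We therefore add an improvement term, in the spirit of \cite{CCJ},
\begin{equation}\label{grav}
S=-\tau\int d^{p+1}x\,\sqrt{-g}\left[L(T,X)-\tfrac12\,U(T,X)\,R\right].
\end{equation}
This changes nothing in the previous sections, where $R=0$.

A rolling tachyon reaches arbitrarily large $T$, so $V$ is also needed for $a>a_+$. We set it to zero there. Because $V_*$ has a double zero, $V'$ remains continuous and $V''$ bounded, which is enough for (\ref{LV}) and its field equation to hold. Any other extension with this regularity would serve equally well.

In flat space the stress tensor of (\ref{grav}) is $\tau[2L_X\partial_\mu T\partial_\nu T-\eta_{\mu\nu}L+(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)U]$. On a marginal profile this is
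\begin{equation}\label{eff}
T_{\mu\nu}=-\tau\left[V(a)\,P_{\mu\nu}+(L+\Box U)(\eta_{\mu\nu}-P_{\mu\nu})\right].
\end{equation}
The first term matches (\ref{stress}) if $V_*(a)=1-\sigma$. By the result of section 4 this has exactly one solution $a$ for every $\sigma\le1$. We take $T=\sqrt a\cos x$, $\sqrt a\cosh x^0$, $\sqrt{-a}\sinh x^0$ or a multiple of $e^{x^0}$, as appropriate. Since $\sigma=aq(a)$, the second row of (\ref{table}) is then $v=q(a)T^2$ in all four cases.

We claim that the second term also matches, for all $\sigma<1$, if
\begin{equation}\label{U}
U(T,X)=\int_0^{T^2}d\xi\;\big[u_2(\xi,a)-u_1(\xi,a)\big]\ ,\qquad a=T^2+X\ ,
\end{equation}
where
\[
u_1=\frac12\int_0^1d\lambda\;q\big(\xi+\lambda^2(a-\xi)\big)\ ,\qquad
u_2=\int_0^1d\lambda\;\frac{q(a)\,m}{m^2+\lambda^2z^2}\ ,
\]
with $m=V(a)+2q(a)\xi$ and $z^2=4q(a)^2\xi(a-\xi)$. The denominator in $u_2$ is linear in $\lambda^2$. It equals $m^2$ at $\lambda=0$ and $V^2+4q\xi$ at $\lambda=1$, so it is positive wherever $V(a)>0$. In particular $U$ is regular at turning points and on the light cone, and a single function serves for static and rolling profiles.

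To verify the claim note that on a marginal profile $a$ is constant, while $\xi=T^2$ obeys $(\partial\xi)^2=4\xi(a-\xi)$ and $\Box\xi=2a-4\xi$. Hence $\Box U=Du_2-Du_1$, where
\[
Du=4\xi(a-\xi)\,\partial_\xi u+2(a-2\xi)\,u\ .
\]
For the first piece let $b=\xi+\lambda^2X$, with $X=a-\xi$. Using $\nu=q+bq'$ we have
\begin{align*}
Du_1&=\int_0^1d\lambda\,\big[2\xi X(1-\lambda^2)q'(b)+(X-\xi)q(b)\big]\ ,\\
L-1&=-aq(a)+2X\int_0^1d\lambda\,\big[q(b)+bq'(b)\big]\ .
\end{align*}
The difference of these is $aq(a)-a\int_0^1d\lambda\,\partial_\lambda[\lambda q(b)]=0$, so $Du_1=L-1$. For the second piece, $u_2=(q/z)\arctan(z/m)$ and $Du=(z/q^2)\,\partial_\xi(zu)$, where $z$ may be real or imaginary. With $v=q\xi$ this gives
\[
Du_2=\frac{2m(\sigma-2v)-8v(\sigma-v)}{m^2+z^2}
=\frac{2\sigma(1-\sigma)-4v}{(1-\sigma)^2+4v}=f-1\ .
\]
Therefore $L+\Box U=f$, and (\ref{eff}) is precisely the boundary state result (\ref{stress}). This holds at all times, and includes the sign and the exponential decay of the pressure. The case $\sigma=1$ is obtained as a limit.

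The calculation did not use (\ref{abel}). Any decreasing potential can be made to give the correct stress tensor, over the range of energies that it covers, by a suitable $U$. In the same way it can be made to satisfy the partition function condition of \cite{KN} by adding the total derivative $\Box U$ to $L$. These local quantities thus cannot determine $V$ without a further assumption. The BI potential is the one for which $U$ is not needed on the exponential profile. The potential $V_*$ does need it there, but it is fixed by the metric and the amplitudes, which are free of this ambiguity.

\section{Conclusion}

We have shown that the free function in the first derivative tachyon action of \cite{LS1,LS} is determined by the geometry of the marginal deformations. The potential $V_*$ gives the exact metric on the whole $S^3/\mathbb Z_2$ branch of the moduli space, and with it the exact period in $\chi$. It is also the solution of the amplitude matching problem of \cite{KN,Niarchos}. Together with the coupling (\ref{U}) it reproduces the boundary state stress tensor at every positive energy.

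There are limits to what has been established. The agreement with the amplitudes holds at quadratic order in the transverse momenta, and we do not claim it at higher orders. The potential is given by an integral equation and a convergent series rather than in closed form, and the moduli space does not determine it for $a>a_+$. Finally, $U$ was constructed to match the linear coupling to gravity on marginal profiles. Further input would be needed before using (\ref{grav}) with a dynamical metric.

\end{document}
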